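\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\newcommand{\E}{\mathbb E}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\bp}{\boldsymbol p}
\newcommand{\bQ}{\boldsymbol Q}
\newcommand{\cS}{\mathscr S}
\newcommand{\cM}{\mathscr M}
\newcommand{\cN}{\mathscr N}
\newcommand{\cU}{\mathscr U}
\newcommand{\cW}{\mathscr W}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Exactly optimal private estimation under mean square loss for large samples}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study minimax estimation of a distribution on $k$ points from $n$ samples, each passed through the same $\epsilon$-locally differentially private mechanism. Ye and Barg proved that the optimal mean square risk is $M(k,\epsilon)/n-O(n^{-14/13})$ and that subset selection attains the main term. Many other mechanisms are now known to attain that term as well.

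We find the mechanism that minimizes the risk exactly, for every $k$ and $\epsilon$ and all sufficiently large $n$, with no restriction on the estimator. It is unique, and it is subset selection, except at one value of $\epsilon$ for each even $k\ge4$. At that value it mixes two subset sizes, with a weight of order $n^{-1/2}$ whose constant we compute. We also show that the optimal risk has a complete asymptotic expansion in powers of $n^{-1/2}$. The second term has order $n^{-3/2}$, and we give its coefficient in closed form.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}
Under local differential privacy, each user randomizes a data point before releasing it. The statistician chooses both the randomization and the estimator, and would like to lose as little accuracy as the privacy level $\epsilon$ permits. This paper treats the basic instance of the problem, in which the unknown object is a distribution on $k$ points and the loss is the squared Euclidean distance. Our starting point is the work of Ye and Barg \cite{YB17}, and we keep their model.

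\subsection{Existing results}
The order of the minimax risk for small $\epsilon$ was found by Duchi et al.\ \cite{DJW}. The subset selection mechanism was introduced in \cite{Wang16,YB18}. Ye and Barg \cite{YB17} proved that it is optimal to first order, with a remainder $O(n^{-14/13})$, and extended first-order optimality to other losses in \cite{YB19}. They conjectured that no other mechanism has the same leading term. Park, Nam and Lee \cite{PNL} showed that every block design with the right block size has it, and Gentle \cite{Gentle} studied the converse. Thus the leading term does not single out a mechanism.

Exact results for a fixed $n$ are known for unbiased estimators \cite{CN,PNL,Pan}. In that class the optimal risk is $M(k,\epsilon)/n$, and block designs again tie with subset selection. When the decision rests on a single output of the mechanism, Nam, Park and Lee \cite{NPL} show that one may restrict attention to symmetric mechanisms. Their convexity argument does not extend to $n$ independent uses, because a mixture of mechanisms used $n$ times is not a mixture of the $n$-fold experiments.

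\subsection{Our contributions}
We allow all mechanisms and all estimators, and we compare the risks themselves. For large $n$ we identify the optimal mechanism and prove that it is unique. This gives a valid form of the uniqueness sought in \cite{YB17}: incomplete block designs are strictly suboptimal, although they attain the leading term. The natural guess that subset selection is exactly optimal for every $(k,\epsilon)$ and all large $n$ is false, and we list all the exceptions.

We also replace the exponent $14/13$ by the true exponent $3/2$, find the coefficient, and prove that the expansion continues to all orders.

\subsection{Organization of the paper}
Section~\ref{s:pre} sets up the problem, and Section~\ref{s:ovr} states the results. Section~\ref{s:sketch} fixes notation and outlines the proof, which occupies Section~\ref{s:main} and two short appendices. Open questions are listed in Section~\ref{s:open}.

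\section{Problem formulation and existing results}\label{s:pre}
\textbf{Notation:} We write $[k]=\{1,\dots,k\}$ with $k\ge2$. The simplex of distributions on $[k]$ is $\Delta_k$, and its center is $\bp_U$. The Euclidean norm of a vector, matrix or tensor is $|\cdot|$.

\subsection{Problem formulation}
A mechanism is a Markov kernel $\bQ$ from $[k]$ to an arbitrary measurable space. It is \emph{$\epsilon$-private} if $\bQ(A|i)\le e^\epsilon\bQ(A|i')$ for all $i,i'$ and all measurable $A$. The statistician observes $n$ independent samples $Y^n$ from $\sum_ip_i\bQ(\cdot|i)$. Put
\begin{equation}\label{e:risk}
r_n(\bQ)=\inf_{\hat\bp}\sup_{\bp\in\Delta_k}\E|\hat\bp(Y^n)-\bp|^2,
\qquad r_{\epsilon,k,n}=\inf_{\bQ\ \epsilon\text{-private}}r_n(\bQ).
\end{equation}
Two mechanisms are \emph{equivalent} if each can be obtained from the other by randomized post-processing. Equivalent mechanisms have the same risk.

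\subsection{Previous results}
For $1\le j\le k-1$, the subset selection mechanism $\bQ_{k,\epsilon,j}$ maps $i$ to a random $j$-subset $S\subset[k]$. The probability of $S$ is proportional to $e^\epsilon$ if $i\in S$ and to $1$ otherwise. Let
\begin{equation}\label{e:M}
M=M(k,\epsilon)=\frac{(k-1)^2}{k(e^\epsilon-1)^2}\min_{1\le j\le k-1}\frac{(je^\epsilon+k-j)^2}{j(k-j)} .
\end{equation}
The main theorem of \cite{YB17} states that $M/n-O(n^{-14/13})\le r_{\epsilon,k,n}\le M/n$.

Throughout, $d$ is the \emph{largest} minimizer in \eqref{e:M}. The fraction being minimized equals $e^{2\epsilon}y+y^{-1}+2e^\epsilon$ with $y=j/(k-j)$, which is strictly convex in $y$. So the only other possible minimizer is $d-1$. This \emph{tie} occurs exactly when
\[
d\ge2\quad\text{and}\quad e^{2\epsilon}=\frac{(k-d)(k-d+1)}{d(d-1)}
\]
(see also \cite[Prop.~3.7]{PNL}). Since $\epsilon>0$, a tie forces $d\le k/2$.

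\section{Overview of the results and the main ideas of the proof}\label{s:ovr}
\subsection{Main results of the paper}
Call $(k,\epsilon)$ \emph{exceptional} if there is a tie and $d=k/2$, that is, if
\[
k\ge4\text{ is even and }e^{2\epsilon}=\frac{k+2}{k-2}.
\]

\begin{theorem}\label{t:exact}
For every $k\ge2$ and $\epsilon>0$ there is an $N(k,\epsilon)$ such that, for all $n\ge N(k,\epsilon)$, the infimum over $\bQ$ in \eqref{e:risk} is attained by a mechanism that is unique up to equivalence.
\begin{enumerate}
\item[(i)] If $(k,\epsilon)$ is not exceptional, this mechanism is $\bQ_{k,\epsilon,d}$.
\item[(ii)] If $(k,\epsilon)$ is exceptional, this mechanism applies $\bQ_{k,\epsilon,k/2-1}$ with probability $w_n$ and $\bQ_{k,\epsilon,k/2}$ with probability $1-w_n$, where
\[
w_n=\frac{4(k-2)\sqrt{k-1}}{k(k-3)}\,\frac1{\sqrt n}+O\Big(\frac1n\Big).
\]
\end{enumerate}
\end{theorem}

\begin{theorem}\label{t:exp}
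Let $a=1$ if $k=2$, and otherwise let
\[
a=(k-1)\Big(1-\frac{(k-2d)^2}{(k-2)\,d\,(k-d)}\Big).
\]
Then $1\le a\le k-1$ and
\[
r_{\epsilon,k,n}=\frac Mn-\frac{2M\sqrt a}{n^{3/2}}+O(n^{-2}).
\]
Moreover, there are constants $\gamma_j=\gamma_j(k,\epsilon)$ such that $n\,r_{\epsilon,k,n}=\sum_{j<q}\gamma_jn^{-j/2}+O(n^{-q/2})$ for every $q$.
\end{theorem}

For $d=1$ we have $a=1$. Letting $\epsilon\to\infty$, the two coefficients then agree with the classical non-private risk $(1-1/k)(\sqrt n+1)^{-2}$ \cite{Try}.

The restriction to large $n$ in Theorem~\ref{t:exact} cannot be dropped. Let $\epsilon_0$ give a tie between $d-1$ and $d$, and fix a large $n$. By the theorem, $\bQ_{k,\epsilon_0,d-1}$ is not optimal. By continuity in $\epsilon$, subsets of size $d-1$ remain suboptimal for $\epsilon$ slightly above $\epsilon_0$, although $d-1$ is then the only minimizer in \eqref{e:M}. Hence $N(k,\epsilon)$ is unbounded in $\epsilon$ for every $k\ge4$.

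\subsection{Main ideas of the proof}
Ye and Barg bound the minimax risk below by the Bayes risk of a convenient prior. This cannot give an exact comparison, since a competitor may be arbitrarily close to subset selection. We therefore work with a prior that is \emph{exactly} least favorable for subset selection. This prior is not explicit, but we show that it has width $n^{-1/4}$ and approximately Gaussian moments.

The key step is that its Bayes risk is a strictly convex function of the mechanism, on a set that contains all serious competitors. Strict convexity and permutation symmetry then force the optimum to be symmetric.

Several ingredients are borrowed. The reduction to extremal mechanisms is due to \cite{KOV,YB18}. The van Trees inequality was applied to local privacy in \cite{BCO}. Matching a smooth prior with a shrinkage estimator is the method of second-order minimax theory, developed by Levit \cite{Levit} and Bickel \cite{Bickel}; see \cite{SDT} for a recent application. We push it to all orders by the usual WKB recursion at a nondegenerate extremum. Asymptotic expansions of estimators and their risks are also classical; see, e.g., \cite{Burn}.

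\section{Sketch of the proof}\label{s:sketch}
Put $m=k-1$, $h=n^{-1/2}$ and $H=\{t\in\mathbb R^k:\sum_i t_i=0\}$. The parameter is $\theta=\bp-\bp_U\in\Theta:=\Delta_k-\bp_U$. Estimators take values in $H$, and all matrices and tensors act on $H$. For a symmetric tensor $A$, we write $A[t^i]$ for its contraction with $i$ copies of $t$.

To each $S\subsetneq[k]$, including $S=\emptyset$, attach the vector
\[
s=\frac{k(e^\epsilon-1)}{|S|e^\epsilon+k-|S|}\Big(\mathbf 1_S-\frac{|S|}k\mathbf 1\Big)\in H .
\]
These vectors are distinct and form a set $\cS$. Those with $|S|=j$ form the \emph{layer} $\cS_j$. On $\cS_j$ we have $|s|^2=m\lambda_j$, where
\[
\lambda_j=\frac{k(e^\epsilon-1)^2j(k-j)}{m(je^\epsilon+k-j)^2},\qquad \lambda:=\max_j\lambda_j=\frac mM .
\]
A layer is \emph{optimal} if $\lambda_j=\lambda$.

Let $\cM$ be the set of probability vectors $\mu$ on $\cS$ with $\sum_s\mu(s)s=0$. Each $\mu\in\cM$ defines an $\epsilon$-private mechanism $\bQ_\mu(s|i)=\mu(s)(1+s_i)$, whose risk we denote by $r_n(\mu)$. Its output distribution is
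\[
P_\theta(s)=\mu(s)(1+\ip\theta s),\qquad\text{and}\quad e^{-\epsilon}\le1+\ip\theta s\le e^\epsilon\ \text{ for }\theta\in\Theta .
\]
For a signed measure $\delta$ on $\cS$ set
\[
I_\delta(\theta)=\sum_s\frac{\delta(s)\,ss^{\mathsf T}}{1+\ip\theta s},\qquad D_j(\delta)=\sum_s\delta(s)s^{\otimes j}.
\]
Thus $I_\mu$ is the Fisher information of $\bQ_\mu$.

Let $\sigma_j$ be the uniform distribution on $\cS_j$. For $j\ge1$ it corresponds to $\bQ_{k,\epsilon,j}$. Since $H$ is an irreducible representation of the symmetric group, $I_{\sigma_j}(0)=\lambda_j\Id$. Finally, let
\[
\nu_w=(1-w)\sigma_d+w\sigma_{d-1},\qquad w\in\cW,
\]
where $\cW=[0,1]$ if there is a tie and $\cW=\{0\}$ otherwise. These are the permutation-invariant members of $\cM$ carried by the optimal layers.

\begin{table}[h]
\centering
\caption{Main notation}
\begin{tabular}{|l|l|}\hline
$h$, $m$, $\lambda$ & $n^{-1/2}$, $k-1$, $m/M$\\ \hline
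$\sigma_j$, $\nu_w$ & subset selection; mixtures of the optimal subset sizes\\ \hline
$B(\pi,\mu)$ & Bayes risk of the prior $\pi$ with $n$ outputs of $\bQ_\mu$\\ \hline
$\eta_l,\ C_l,\ \kappa_l$ & posterior mean, covariance and third central moment after $l$ outputs\\ \hline
$\|X\|_p$ & $(\E|X|^p)^{1/p}$, under the joint law of $\theta$ and the data\\ \hline
$X=O_*(b)$ & $\|X\|_p=O(b)$ for every $p<\infty$\\ \hline
\end{tabular}
\end{table}

Estimates written with $O$, $o$ or $\lesssim$ are for $n\to\infty$. They depend only on $k,\epsilon$ and on auxiliary choices such as $p$ and $q$. In particular, they are uniform in $w$, $\theta$, and the priors and mechanisms under consideration.

The proof runs as follows. Section~\ref{s:red} reduces the problem to the $\mu\in\cM$ with $I_\mu(0)$ close to $\lambda\Id$. Section~\ref{s:expand} expands $r_n(\nu_w)$ to all orders and draws consequences for the least favorable priors. Sections~\ref{s:post} and~\ref{s:conv} prove strict convexity and deduce that the optimum is some $\nu_w$. Sections~\ref{s:c1} and~\ref{s:c2} find $w$ when there is a tie.

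\section{The optimal mechanism: Proof of Theorems~\ref{t:exact} and~\ref{t:exp}}\label{s:main}
We use the minimax theorem in the form $r_n(\mu)=\max_\pi B(\pi,\mu)$, the maximum being over probability measures on $\Theta$. A maximizer is called least favorable. Since $B$ is concave in $\pi$, each $\nu_w$ has a permutation-invariant least favorable prior.

\subsection{Reduction of the set of mechanisms}\label{s:red}
\begin{lemma}[cf.\ \cite{KOV,YB18}]\label{l:red}
Every $\epsilon$-private $\bQ$ is a post-processing of $\bQ_\mu$ for some $\mu\in\cM$.
\end{lemma}
\begin{proof}
Let $f_i$ be the density of $\bQ(\cdot|i)$ with respect to $\bar Q=\frac1k\sum_i\bQ(\cdot|i)$. Almost everywhere, $f/\min_if_i$ lies in the cube $[1,e^\epsilon]^k$. Write it as a convex combination of the vertices, using product weights. Each vertex is a positive multiple of $\mathbf1+s$ for some $s\in\cS$. Hence $f(y)=\sum_s\alpha_s(y)(\mathbf 1+s)$ with measurable $\alpha_s\ge0$. Averaging the coordinates gives $\sum_s\alpha_s=1$. Take $\mu(s)=\int\alpha_s\,d\bar Q$ and the post-processing $\Gamma(dy|s)=\alpha_s(y)\bar Q(dy)/\mu(s)$. Since $\int f\,d\bar Q=\mathbf1$, we have $\mu\in\cM$.
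\end{proof}

Under $P_\theta$ the mean of $s$ is $I_\mu(0)\theta$. So if $I_\mu(0)$ is invertible, then $I_\mu(0)^{-1}$ times the sample mean is an unbiased estimator of $\theta$, which we call the \emph{linear estimator}. For $\nu_w$ its risk is $(M-|\theta|^2)/n$. In particular $r_n(\nu_w)\le M/n$.

\begin{lemma}\label{l:loc}
There is a constant $L$ such that, for large $n$, every $\mu\in\cM$ with $r_n(\mu)\le M/n$ lies in the convex set
\[
\cN=\{\mu\in\cM:\ |I_\mu(0)-\lambda\Id|\le L\sqrt h\}.
\]
\end{lemma}
\begin{proof}
The van Trees inequality \cite{GL} states that $B(\pi,\mu)\ge\tr(n\E I_\mu(\theta)+J_\pi)^{-1}$ when $\pi$ has a smooth compactly supported density with finite Fisher information matrix $J_\pi$. Take a fixed even density of this kind and scale it by $\sqrt h$. Then $J_\pi=O(1/h)$ and, by evenness, $\E I_\mu(\theta)=I_\mu(0)+O(h)$.

It follows that, for a suitable constant $c$, the eigenvalues $x_i$ of $I_\mu(0)+ch\Id$ satisfy $\sum_i1/x_i\le m/\lambda$. Also $\sum_ix_i\le m\lambda+mch$, because $|s|^2\le m\lambda$ on $\cS$. Hence $\sum_i(x_i-\lambda)^2/x_i\le mch$.
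\end{proof}

\subsection{Expanding the risk of the symmetric mechanisms}\label{s:expand}
In this subsection the mechanism is $\nu_w$, and we write $I=I_{\nu_w}$, $T=D_3(\nu_w)$, $K=D_4(\nu_w)$ and $F=\tr I^{-1}$. We have
\[
I(\theta)=\lambda\Id-T[\theta]+K[\theta^2]+O(|\theta|^3).
\]
Since $|s|^2=m\lambda$ on the optimal layers, $\tr T[\theta]=0$ and $\tr K[\theta^2]=m\lambda^2|\theta|^2$. By permutation invariance, $|T[\theta]|^2=|T|^2|\theta|^2/m$. Inverting $I(\theta)$ gives
\begin{equation}\label{e:F}
F(\theta)=M-a(w)|\theta|^2+O(|\theta|^3),\qquad a(w)=m-\frac{|T|^2}{m\lambda^3}.
\end{equation}
The Cram\'er--Rao inequality for the linear estimator gives
\begin{equation}\label{e:CR}
F(\theta)\le M-|\theta|^2\qquad(\theta\in\Theta).
\end{equation}
Thus $1\le a(w)\le m$. Appendix~\ref{a:mom} shows that $a(0)$ is the number $a$ of Theorem~\ref{t:exp}.

\begin{proposition}\label{p:exp}
Fix $q\ge2$. There are smooth functions $c_j$ on $\cW$, with $c_0=M$ and $c_1=-2M\sqrt{a(w)}$, a constant $b>0$, estimators $\tilde\theta$ and priors $\pi_w^\circ$ such that, with $c(w,h)=\sum_{j<q}c_j(w)h^j$,
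\begin{align}
n\E_\theta|\tilde\theta-\theta|^2&\le c(w,h)-b|\theta|^{2q}+O(h^q)\qquad(\theta\in\Theta),\label{e:up}\\
nB(\pi_w^\circ,\nu_w)&=c(w,h)+O(h^q).\label{e:low}
\end{align}
Consequently,
\begin{equation}\label{e:rexp}
n\,r_n(\nu_w)=c(w,h)+O(h^q),
\end{equation}
and the functions $c_j$ do not depend on $q$.
\end{proposition}

\begin{proof}
{\bf 1. Bayes estimators for smooth priors.} Let $x$ be the vector of output counts divided by $n$, indexed by the optimal layers. Put
\[
\ell_x(t)=\sum_sx_s\log(1+\ip ts),\qquad \Lambda(x,t)=-\nabla^2\ell_x(t)=\sum_s\frac{x_s\,ss^{\mathsf T}}{(1+\ip ts)^2}.
\]
For $x=P_\theta$, the function $\ell_x$ is uniformly strongly concave on a neighborhood of $\Theta$. Its maximum is at $\theta$, and $\Lambda(P_\theta,\theta)=I(\theta)$. Hence on an open neighborhood $\cU$ of the compact set $\{P_\theta:\theta\in\Theta,\ w\in\cW\}$ there is a smooth maximizer $\hat t(x)$, with
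\begin{equation}\label{e:mle}
\hat t(P_\theta)=\theta,\qquad \frac{\partial\hat t}{\partial x_s}(P_\theta)=\frac{I(\theta)^{-1}s}{1+\ip\theta s}.
\end{equation}

Let $V=\sum_{j<q}h^jV_j$, where the polynomials $V_j$ will be chosen below. Let $\pi_w^\circ$ have density proportional to $e^{-V(t)/h}$ on a small ball $|t|\le2\rho$. The posterior density is proportional to $\exp(n(\ell_x-hV))$.

Apply Lemma~\ref{l:lap} with parameters $(x,h,w)$, and then expand in $h$. For $x$ in a compact subset of $\cU$ with $|\hat t(x)|\le3\rho/2$, the posterior mean is
\begin{equation}\label{e:pm}
\hat t(x)+\sum_{j=1}^qh^j\Phi_j(x)+O(h^{q+1}).
\end{equation}
The $\Phi_j$ are given by local formulas that are smooth on all of $\cU$ and do not involve $\rho$. The maximizer $t^*$ of $\ell_x-hV$ solves $\nabla\ell_x(t^*)=h\nabla V(t^*)$, and the corrections in Lemma~\ref{l:lap} carry a factor $h^2$. Therefore $\Phi_1=-\Lambda(x,\hat t)^{-1}\nabla V_0(\hat t)$ and
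\begin{equation}\label{e:Phi}
\Phi_{j+1}=-\Lambda(x,\hat t)^{-1}\nabla V_j(\hat t)+(\text{terms not involving }V_j,V_{j+1},\dots).
\end{equation}

{\bf 2. The estimator and its risk.} Let $\psi$ be smooth, compactly supported in $\cU$, and equal to $1$ near all the $P_\theta$. Let $\chi:H\to[0,1]$ be smooth, equal to $1$ for $|t|\le2\rho$ and to $0$ for $|t|\ge3\rho$. Define
\[
\tilde\theta=\psi(x)\Big(\hat t(x)+\chi(\hat t(x))\sum_{j=1}^qh^j\Phi_j(x)\Big).
\]
The mixed central moments of $x$ are polynomials in $h^2$, and $\E_\theta|x-P_\theta|^i=O(h^i)$. So Taylor's formula at $x=P_\theta$ gives
\[
n\E_\theta|\tilde\theta-\theta|^2=\sum_{j<q}h^jR_j(\theta)+O(h^q),
\]
with $R_j$ smooth in $(w,\theta)$. Put $v=I^{-1}\nabla V_0$, so that $\Phi_1(P_\theta)=-v(\theta)$. By \eqref{e:mle},
\[
R_0=F+\chi^2|v|^2 .
\]
For $|\theta|<2\rho$ the $R_j$ do not depend on the cutoffs or on $\rho$. For $j\ge1$, the function $\Phi_{j+1}$ enters $R_j$ only through $2\ip{\Phi_1(P_\theta)}{\Phi_{j+1}(P_\theta)}$, since its cross term with $\hat t-\theta$ carries one more power of $h$. By \eqref{e:Phi},
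\[
R_j=2\ip v{I^{-1}\nabla V_j}+(\text{terms not involving }V_j,V_{j+1},\dots).
\]

{\bf 3. Choice of $V$.} Start with $V_0=\frac12\lambda\sqrt{a(w)}\,|t|^2$. By \eqref{e:F}, $R_0=M+O(|\theta|^3)$. Adding to $V_0$ a homogeneous polynomial $f$ of degree $i\ge3$ changes $R_0$ by
\begin{equation}\label{e:euler}
2i\lambda^{-1}\sqrt{a(w)}\,f(\theta)+O(|\theta|^{i+1}).
\end{equation}
Working degree by degree, we arrange that $R_0=M-|\theta|^{2q}+O(|\theta|^{2q+1})$.

For $j\ge1$, adding to $V_j$ a homogeneous $f$ of degree $i\ge1$ changes $R_j$ by the same expression \eqref{e:euler}. So for $j=1,\dots,q-1$ in turn, starting from $V_j=0$, we arrange that $R_j=c_j(w)+O(|\theta|^{2q})$, where $c_j(w):=R_j(0)$. All coefficients are smooth in $w$. We record for later use that if $\nu_w$ is invariant under $s\mapsto-s$, then only even terms are ever added, and $V$ is even.

To find $c_1$, take $\theta=0$. Then $\Phi_1=-\sqrt{a(w)}\,\hat t+O(|x-P_0|^2)$, so
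\[
\tilde\theta=\big(1-h\sqrt{a(w)}\big)\hat t+h^2\Phi_2(P_0)+O_*(h^3).
\]
Since $\E\hat t=O(h^2)$ and $\E|\hat t|^2=Mh^2+O(h^4)$, we obtain $c_1=-2M\sqrt{a(w)}$. (Here $\hat t$ is understood with the cutoff $\psi$.)

{\bf 4. The two bounds.} Choose $\rho$, independent of $w$, so that the ball $|t|\le3\rho$ lies in $\Theta$ and on it
\[
F+|v|^2\le M-\tfrac12|t|^{2q},\qquad V_0\ge\tfrac14\lambda|t|^2 .
\]
For $|\theta|\le\rho$, Step 3 gives \eqref{e:up}, because the terms $O(h|\theta|^{2q})$ are absorbed by $-\frac12|\theta|^{2q}$. For $|\theta|\ge\rho$, the choice of $\rho$ and \eqref{e:CR} show that $R_0$ stays below $M$ by a fixed amount. So \eqref{e:up} holds there too.

Under $\pi_w^\circ$, the vector $\theta/\sqrt h$ has uniformly sub-Gaussian tails. Hence the average of $n\E_\theta|\tilde\theta-\theta|^2$ is $c(w,h)+O(h^q)$. Outside an event of probability $e^{-\Omega(1/h)}$, the cutoffs equal $1$ and \eqref{e:pm} applies. So $\tilde\theta$ is within $O_*(h^{q+1})$ of the posterior mean, which proves \eqref{e:low}.
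\end{proof}

\begin{lemma}\label{l:lf}
Let $\pi$ be least favorable for $\nu_w$. Then $\theta=O_*(\sqrt h)$, and for each $q$ the estimator of Proposition~\ref{p:exp} satisfies
\begin{equation}\label{e:regret}
\|\eta_n-\tilde\theta\|_2=O(h^{1+q/2})
\end{equation}
under $(\pi,\nu_w)$. Every mixed moment of $\theta/\sqrt h$ is within $o(1)$ of the corresponding moment of the Gaussian law $N(0,(\lambda\sqrt{a(w)})^{-1}\Id)$.
\end{lemma}
\begin{proof}
We have $r_n(\nu_w)=B(\pi,\nu_w)=\E|\tilde\theta-\theta|^2-\E|\eta_n-\tilde\theta|^2$. Comparing \eqref{e:up} with \eqref{e:rexp} gives
\[
b\,\E|\theta|^{2q}+n\E|\eta_n-\tilde\theta|^2=O(h^q).
\]
As $q$ is arbitrary, the first two claims follow.

Now take $q=2$ and put $y=\theta/\sqrt h$. Given $\theta$, the error $\tilde\theta-\theta$ has mean $-h\sqrt{a(w)}\,\theta+O(h|\theta|^2+h^2)$. Its second moment matrix is $h^2\lambda^{-1}\Id+O(h^2|\theta|+h^3)$, and its $p$-th absolute moment is $O(h^p)$. So for a polynomial map $f:H\to H$, Taylor's formula gives
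\[
\E\ip{\tilde\theta-\theta}{f(\tilde\theta/\sqrt h)}=h^{3/2}\,\E\Big[\lambda^{-1}\dv f(y)-\sqrt{a(w)}\,\ip y{f(y)}\Big]+O(h^2).
\]
The left side equals $\E\ip{\tilde\theta-\eta_n}{f(\tilde\theta/\sqrt h)}$, which is $O(h^2)$ by \eqref{e:regret}. Thus the moments of $y$ satisfy the Gaussian recursion up to errors $O(\sqrt h)$. Induction on the degree finishes the proof.
\end{proof}

\subsection{The posterior distribution}\label{s:post}
We begin with identities valid for any prior and any $\mu\in\cM$. After $l$ observations put
\[
\xi=\theta-\eta_l,\qquad z=z_l(s)=\frac s{1+\ip{\eta_l}s}.
\]
The next output has conditional law $\mu(s)(1+\ip{\eta_l}s)$. Under this law $z$ has mean $0$ and covariance $I_\mu(\eta_l)$. Observing $s$ multiplies the posterior by $1+\ip\xi z$. Hence, with $\omega_l$ the fourth central posterior moment,
\begin{equation}\label{e:upd}
\begin{aligned}
\eta_{l+1}&=\eta_l+C_lz,\\
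C_{l+1}&=C_l+\kappa_l[z]-(C_lz)^{\otimes2},\\
\kappa_{l+1}&=\kappa_l+\omega_l[z]-3\operatorname{Sym}\big(C_lz\otimes(C_l+\kappa_l[z])\big)+2(C_lz)^{\otimes3}.
\end{aligned}
\end{equation}

The Bayes risk is a polynomial in $\mu$:
\begin{equation}\label{e:poly}
B(\pi,\mu)=\sum_{s^1,\dots,s^n}\ \prod_{i=1}^n\mu(s^i)\cdot\min_{t\in H}\int|\theta-t|^2\prod_{i=1}^n(1+\ip\theta{s^i})\,\pi(d\theta).
\end{equation}
Let $\delta$ be a difference of two members of $\cM$, so that $D_0(\delta)=0$ and $D_1(\delta)=0$. Put $\tilde\delta(s)=\delta(s)(1+\ip{\eta_l}s)$. Then $\sum_s\tilde\delta(s)f(z)=0$ for every affine function $f$. Differentiate \eqref{e:poly} in the direction $\delta$, use the symmetry in $s^1,\dots,s^n$, and apply \eqref{e:upd} with $l=n-1$. This gives
\begin{equation}\label{e:d1}
B'(\pi,\mu)[\delta]=-n\,\E\tr\big(C_{n-1}^2I_\delta(\eta_{n-1})\big).
\end{equation}

For the second derivative take $l=n-2$ and drop this index. Two further outputs $s,s'$ multiply the posterior by
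\[
\frac{(1+\ip\xi z)(1+\ip\xi{z'})}{1+u},\qquad u=\ip z{Cz'}.
\]
Each factor in the numerator is at least $e^{-\epsilon}$, so $1+u\ge e^{-2\epsilon}$. The mean moves by $(C(z+z')+\kappa[z,z'])/(1+u)$. The new second moment of $\xi$, multiplied by $1+u$, is affine in $z$ and contributes nothing. Hence
\begin{equation}\label{e:d2}
B''(\pi,\mu)[\delta,\delta]=-n(n-1)\,\E\sum_{s,s'}\tilde\delta(s)\tilde\delta(s')\frac{|C(z+z')+\kappa[z,z']|^2}{1+u}.
\end{equation}

If $\mu\in\cN$, the linear estimator based on $l\ge1$ outputs has error $O_*(l^{-1/2})$. By conditional Jensen's inequality, $\|\theta-\eta_l\|_p$ is at most twice the $p$-norm of that error. Therefore, for any prior,
\begin{equation}\label{e:apr}
\theta-\eta_l=O_*(\bar l^{\,-1/2}),\quad C_l=O_*(\bar l^{\,-1}),\quad\kappa_l=O_*(\bar l^{\,-3/2}),\quad\omega_l=O_*(\bar l^{\,-2}),\qquad\bar l=l+1 .
\end{equation}

The next lemma shows that the posterior of a least favorable prior is regular under \emph{every} mechanism in $\cN$.

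\begin{lemma}\label{l:post}
Let $\pi$ be least favorable for some $\nu_w$, and let $\mu\in\cN$. Then, under $(\pi,\mu)$ and for every $p$,
\[
\|nC_l-\lambda^{-1}\Id\|_p=o(1)\quad(l=n-2,\ n-1),\qquad\|\kappa_{n-2}\|_p=o(h^3).
\]
\end{lemma}
\begin{proof}
By \eqref{e:apr} and interpolation it suffices to treat $p=2$. By Lemma~\ref{l:lf} and Jensen's inequality, $\eta_l=O_*(\sqrt h)$ under every mechanism. So $I_{\mu'}(\eta_l)=\lambda\Id+O_*(\sqrt h)$ for all $\mu'\in\cN$. Now \eqref{e:d1} and \eqref{e:apr} show that the derivative of $B(\pi,\cdot)$ along the segment from $\nu_w$ to $\mu$ is $O(h^{5/2})$. Together with \eqref{e:rexp}, this gives
\begin{equation}\label{e:flat}
B(\pi,\mu)=Mh^2+O(h^{5/2}).
\end{equation}

Put $b_l=\E\tr C_l$ and $\Delta_l=(l+1)C_l-\lambda^{-1}\Id$. By \eqref{e:upd}, $b_l-b_{l+1}=\E\tr(C_l^2I_\mu(\eta_l))$. So the increments of $U_l=lM-l^2b_l$ are
\[
U_{l+1}-U_l=M-(2l+1)b_l+(l+1)^2\E\tr\big(C_l^2I_\mu(\eta_l)\big)=\lambda\|\Delta_l\|_2^2+b_l+O(\sqrt h).
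\]
We have $U_0=0$ and, by \eqref{e:flat}, $U_n=O(n\sqrt h)$. Hence
\begin{equation}\label{e:avg}
\sum_{l<n}\|\Delta_l\|_2^2\lesssim n\sqrt h .
\end{equation}

It remains to pass from this average to a single time. Let $n/2\le l\le l'\le n$ with $l'-l\le\gamma n$. The terms of \eqref{e:upd} that are linear in $z$ are martingale increments, and $I_\mu(\eta_i)\succeq e^{-\epsilon}I_\mu(0)$. By \eqref{e:apr},
\begin{equation}\label{e:mart}
C_{l'}-C_l=X+O_*(\gamma h^2),\qquad\|X\|_2^2\asymp\sum_{l\le i<l'}\|\kappa_i\|_2^2\lesssim\gamma h^4 .
\end{equation}
In particular $\|\Delta_{l'}-\Delta_l\|_2^2\lesssim\gamma$. In the update of $\kappa$, the linear terms are $O_*(h^4)$ and the others are $O_*(h^5)$. So $\|\kappa_{l'}-\kappa_l\|_2^2\lesssim\gamma h^6$.

Take $3n/4\le l'<n$ and average over the preceding $\lfloor\gamma n\rfloor$ times, with $\gamma=h^{1/4}$. By \eqref{e:avg},
\[
\|\Delta_{l'}\|_2^2\lesssim\sqrt h/\gamma+\gamma\lesssim h^{1/4}.
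\]
This is the claim about $C$. Next take $\gamma=h^{1/8}$, $l'=n-2$ and $l=l'-\lfloor\gamma n\rfloor$. The bound just proved gives $\|C_{l'}-C_l\|_2^2\lesssim h^{4+1/4}$. By \eqref{e:mart}, $\sum_{l\le i<l'}\|\kappa_i\|_2^2\lesssim h^{4+1/4}$. Averaging once more,
\[
\|\kappa_{n-2}\|_2^2\lesssim\frac{h^{4+1/4}}{\gamma n}+\gamma h^6\lesssim h^{6+1/8}.\qedhere
\]
\end{proof}

\subsection{Strict convexity and symmetry of the optimum}\label{s:conv}
\begin{proposition}\label{p:conv}
For large $n$, if $\pi$ is least favorable for some $\nu_w$, then $B(\pi,\cdot)$ is strictly convex on $\cN$.
\end{proposition}
\begin{proof}
Let $\mu\in\cN$, and let $\delta\ne0$ be a difference of members of $\cM$. We show that \eqref{e:d2} is positive. Write $D_j=D_j(\delta)$ and $J=2^k$, and define
\[
\mathsf N=\sum_{j=2}^Jh^{(j-2)/2}|D_j| .
\]
Every function on $\cS$ is the restriction of a polynomial of degree at most $J$, and $D_0,D_1$ vanish. Hence $|\delta|\lesssim\sum_{j=2}^J|D_j|$. It follows that
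\begin{equation}\label{e:norm}
|\delta|\lesssim h^{-(J-2)/2}\mathsf N,\qquad|D_j|\lesssim h^{-(j-2)/2}\mathsf N\quad\text{for every fixed }j\ge2 .
\end{equation}

Consider the random tensors
\[
A_j=\sum_s\tilde\delta(s)z^{\otimes j}=\sum_s\delta(s)s^{\otimes j}(1+\ip\eta s)^{1-j}.
\]
We have $A_0=0$ and $A_1=0$. Expand in $\eta=O_*(\sqrt h)$ and use \eqref{e:norm}. This gives
\begin{equation}\label{e:A}
A_j=O_*\big(h^{-(j-2)/2}\mathsf N\big)\quad(j\ge2),\qquad
A_2=\sum_{i=0}^{J-2}(-1)^iD_{i+2}[\eta^i]+O_*(\sqrt h\,\mathsf N).
\end{equation}
The last sum is a matrix-valued polynomial in $\eta/\sqrt h$. Since the $D_j$ are symmetric tensors, the norm of its coefficient vector is comparable to $\mathsf N$. By Lemma~\ref{l:lf} and \eqref{e:apr}, the moments of $\eta/\sqrt h$ are within $o(1)$ of those of a uniformly nondegenerate Gaussian. So the Gram matrix of the monomials of degree at most $J-2$ is uniformly positive definite, and
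\begin{equation}\label{e:anti}
\E|A_2|^2\gtrsim\mathsf N^2 .
\end{equation}

In \eqref{e:d2}, write $(1+u)^{-1}=\sum_{i<J+4}(-u)^i+O(|C|^{J+4})$. By \eqref{e:norm}, the remainder contributes $O(h^7\mathsf N^2)$ to the expectation. What is left is a polynomial in $(z,z')$. Because $C=O_*(h^2)$ and $\kappa=O_*(h^3)$, its part of bidegree $(i,j)$ has coefficients $O_*(h^{i+j+2})$. Summation over $s,s'$ contracts these coefficients with $A_i\otimes A_j$. The result vanishes if $\min(i,j)\le1$. Otherwise, by \eqref{e:A}, it is
\[
O_*\big(h^{6+(i+j-4)/2}\,\mathsf N^2\big).
\]
Thus all parts other than $(2,2)$ contribute $O(h^{13/2}\mathsf N^2)$. The part of bidegree $(2,2)$ is
\[
-2\ip{Cz}{Cz'}\ip z{Cz'}+|\kappa[z,z']|^2 .
\]
Using Lemma~\ref{l:post} and H\"older's inequality, we conclude that
\begin{align*}
\frac{B''(\pi,\mu)[\delta,\delta]}{n(n-1)}&=2\E\tr(C^2A_2CA_2)+O\big(\E|\kappa|^2|A_2|^2\big)+O(h^{13/2}\mathsf N^2)\\
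&=h^6\big(2\lambda^{-3}\E|A_2|^2+o(1)\,\mathsf N^2\big).
\end{align*}
By \eqref{e:anti} this is positive for large $n$, uniformly in $\pi,\mu$ and $\delta$.
\end{proof}

\begin{proposition}\label{p:sym}
For large $n$, the function $r_n$ has a unique minimizer on $\cM$, and this minimizer is $\nu_{w_n}$ for some $w_n\in\cW$.
\end{proposition}
\begin{proof}
The function $r_n$ is continuous on $\cM$, so it has a minimizer $\mu$. By Lemma~\ref{l:loc}, $\mu\in\cN$. Let $\beta_j=\mu(\cS_j)$. Since $\sum_j\beta_j\lambda_j=\lambda-o(1)$, the optimal layers carry positive mass. Let $\nu$ be the normalization of $\sum_{j\text{ optimal}}\beta_j\sigma_j$. It has the form $\nu_w$. Let $\pi$ be a permutation-invariant least favorable prior for $\nu$.

The linear form $B'(\pi,\nu)$ is permutation-invariant, so we may replace $\mu$ by its symmetrization $\sum_j\beta_j\sigma_j$ in it. By \eqref{e:d1} and Lemma~\ref{l:post},
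\[
B'(\pi,\nu)[\mu-\nu]=\sum_{j\text{ not optimal}}\beta_jB'(\pi,\nu)[\sigma_j-\nu]
=\sum_{j\text{ not optimal}}\frac{\beta_j}n\Big(\frac{m(\lambda-\lambda_j)}{\lambda^2}+o(1)\Big)\ge0 .
\]
If $\mu\ne\nu$, Proposition~\ref{p:conv} gives $r_n(\mu)\ge B(\pi,\mu)>B(\pi,\nu)=r_n(\nu)$, a contradiction. Hence $\mu=\nu$.

Finally, let $w$ be the midpoint of $w'\ne w''$ in $\cW$, and let $\pi$ be least favorable for $\nu_w$. Then
\[
2r_n(\nu_w)=2B(\pi,\nu_w)<B(\pi,\nu_{w'})+B(\pi,\nu_{w''})\le r_n(\nu_{w'})+r_n(\nu_{w''}).
\]
So there cannot be two minimizers.
\end{proof}

If there is no tie, the minimizer is therefore $\sigma_d$. In the next two subsections there is a tie, and we write
\[
\delta=\sigma_{d-1}-\sigma_d,\qquad T_0=D_3(\sigma_d),\quad K_0=D_4(\sigma_d),\quad T_\delta=D_3(\delta),\quad K_\delta=D_4(\delta).
\]
Now $D_2(\delta)=0$ as well, and $|s|^2=m\lambda$ on the support of $\delta$. Therefore
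\begin{equation}\label{e:Id}
\begin{aligned}
I_\delta(t)&=-T_\delta[t]+K_\delta[t^2]-D_5(\delta)[t^3]+O(|t|^4),\qquad\tr K_\delta[t^2]=0,\\
\tr I_\delta(t)&=m\lambda\big(-T_\delta[t^3]+K_\delta[t^4]-D_5(\delta)[t^5]\big)+O(|t|^6).
\end{aligned}
\end{equation}
We also put $\tau=h/(\lambda\sqrt a)$.

\subsection{Case 1: a tie with $d<k/2$}\label{s:c1}
Let $\pi$ be least favorable for $\sigma_d$. We show that $B'(\pi,\sigma_d)[\delta]>0$ for large $n$. By convexity this gives $r_n(\nu_w)\ge B(\pi,\nu_w)>r_n(\sigma_d)$ for all $w>0$, so that $w_n=0$.

Work under $(\pi,\sigma_d)$, and write $\eta=\eta_{n-1}$, $C=C_{n-1}$, $z=z_{n-1}$ and $I=I_{\sigma_d}$. For $s\in\cS_d$, let $x^s$ be the frequency vector of the first $n-1$ outputs followed by $s$. By \eqref{e:upd},
\[
\eta_n(x^s)-\eta_n(x^{s'})=C\big(z(s)-z(s')\big).
\]
Each $s\in\cS_d$ has conditional probability bounded away from zero. So \eqref{e:regret} with $q=4$ gives $\|\eta_n(x^s)-\tilde\theta(x^s)\|_2=O(h^3)$. The definition of $\tilde\theta$, together with \eqref{e:mle} and $\theta-\eta=O_*(h)$, gives
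\[
n\big(\tilde\theta(x^s)-\tilde\theta(x^{s'})\big)=I(\eta)^{-1}\big(z(s)-z(s')\big)+O_*(h).
\]
For each $\eta\in\Theta$ the differences $z(s)-z(s')$ span $H$, because $z$ has the nonsingular covariance $I(\eta)$. By compactness they do so uniformly. Hence $\|nC-I(\eta)^{-1}\|_2=O(h)$.

Also $I(\eta)^{-2}=\lambda^{-2}\Id+2\lambda^{-3}T_0[\eta]+O_*(h)$. Insert these estimates and \eqref{e:Id} into \eqref{e:d1}, and apply H\"older's inequality and Lemma~\ref{l:lf}:
\[
nB'(\pi,\sigma_d)[\delta]=\frac2{\lambda^3}\E\ip{T_0[\eta]}{T_\delta[\eta]}+O(h^{3/2})=\frac{2\tau}{\lambda^3}\ip{T_0}{T_\delta}+o(h).
\]
By Appendix~\ref{a:mom}, $\ip{T_0}{T_\delta}>0$ when $d<k/2$. This proves the claim.

\subsection{Case 2: a tie with $d=k/2$}\label{s:c2}
Here $\sigma_d$ is invariant under $s\mapsto-s$. So $T_0=0$ and $a=m$, and the argument of Case 1 gives no sign. Appendix~\ref{a:mom} shows that
\[
a(w)=m\Big(1-\frac{16w^2}{(k-2)(k^2-4)}\Big).
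\]
Thus $c_1$ has its unique minimum at $w=0$, with
\begin{equation}\label{e:c1}
c_1'(0)=0,\qquad c_1''(0)=\frac{32M\sqrt m}{(k-2)(k^2-4)} .
\end{equation}
The location of the minimizer is decided by the next coefficient.

\begin{lemma}\label{l:c2}
In the exceptional case, $\displaystyle c_2'(0)=-\frac{128\,mM}{k(k-3)(k^2-4)}$.
\end{lemma}
\begin{proof}
{\bf 1. Reduction to the explicit prior.} Use Proposition~\ref{p:exp} with $q=14$, and take $w=h^{10}$. Up to errors $O(h^{16})$,
\[
B(\pi_0^\circ,\nu_w)-B(\pi_0^\circ,\nu_0)\le r_n(\nu_w)-r_n(\nu_0)\le B(\pi_w^\circ,\nu_w)-B(\pi_w^\circ,\nu_0).
\]
By \eqref{e:poly}, second derivatives of $B$ along the segment $\{\nu_w\}$ are $O(n^2)$. The density of $\pi_w^\circ$ with respect to $\pi_0^\circ$ is $1+O(w/h)$. So, again by \eqref{e:poly}, changing the prior from $\pi_0^\circ$ to $\pi_w^\circ$ changes $B'(\cdot,\nu_0)[\delta]$ by $O(nw/h)$. Dividing by $w$ and using \eqref{e:rexp} and $c_1'(0)=0$, we obtain
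\begin{equation}\label{e:env}
B'(\pi_0^\circ,\sigma_d)[\delta]=h^4c_2'(0)+O(h^5).
\end{equation}

{\bf 2. Evaluation of the derivative.} Work under $(\pi_0^\circ,\sigma_d)$, with $\eta=\eta_{n-1}$ and $C=C_{n-1}$. By dominated convergence, the moments of $\theta/\sqrt\tau$ tend to those of a standard Gaussian on $H$.

The prior is even, by Step 3 of the proof of Proposition~\ref{p:exp}. Negating all the outputs therefore preserves their law, negates $\eta$ and fixes $C$. So in \eqref{e:d1} we may replace $I_\delta(\eta)$ by its even part $X$. By \eqref{e:Id} and $\eta=\theta+O_*(h)$,
\[
X=K_\delta[\theta^2]+O_*(h^{3/2}),\qquad\tr X=m\lambda K_\delta[\theta^4]+O_*(h^{5/2}).
\]

Let $x$ be the vector of counts of the first $n-1$ outputs divided by $n$. Outside an event of probability $e^{-\Omega(1/h)}$, Lemma~\ref{l:lap} gives
\[
nC=\big(\Lambda(x,t^*)+h\nabla^2V(t^*)\big)^{-1}+O(h^2),
\]
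where the posterior mode is $t^*=\theta+O_*(h)$. Put $Z=\sum_s(x_s-P_\theta(s))ss^{\mathsf T}$. Then $Z=O_*(h)$ and $\E[Z|\theta]=O(h^2)$. Since $T_0=0$, we have $\Lambda(P_\theta,t^*)=\lambda\Id+K_0[\theta^2]+O_*(h^{3/2})$. Therefore
\[
(nC)^2=\lambda^{-2}\Id-2\lambda^{-3}\big(K_0[\theta^2]+Z+h\lambda\sqrt m\,\Id\big)+O_*(h^{3/2}).
\]
Recall that $\tr K_\delta[\theta^2]=0$. Then \eqref{e:d1} becomes
\[
nB'(\pi_0^\circ,\sigma_d)[\delta]=-\frac m\lambda\E K_\delta[\theta^4]+\frac2{\lambda^3}\E\ip{K_0[\theta^2]}{K_\delta[\theta^2]}+O(h^{5/2}).
\]
For a standard Gaussian $y$ we have $\E\ip ys^2\ip y{s'}^2=|s|^2|s'|^2+2\ip s{s'}^2$. As $|s|$ is constant and $D_0(\delta),D_2(\delta)$ vanish, the first expectation above is $o(h^2)$ and the second is $2\tau^2\ip{K_0}{K_\delta}+o(h^2)$. Comparison with \eqref{e:env} gives
\[
c_2'(0)=\frac{4\ip{K_0}{K_\delta}}{m\lambda^5}.
\]
It remains to substitute \eqref{e:KK} and $M=m/\lambda$.
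\end{proof}

Fix $q\ge5$. The function $(c(w,h)-M)/h=c_1(w)+hc_2(w)+\cdots$ is smooth in $(w,h)$; extend it smoothly to small negative $w$. By \eqref{e:c1} and the implicit function theorem, it has a nondegenerate critical point $w(h)$ that is smooth in $h$, with
\[
w(h)=-\frac{c_2'(0)}{c_1''(0)}\,h+O(h^2)=\frac{4(k-2)\sqrt{k-1}}{k(k-3)}\,h+O(h^2).
\]
For small $h>0$ this point lies in $(0,1)$, and
\[
c(w,h)-c(w(h),h)\gtrsim h\,(w-w(h))^2\qquad(0\le w\le1).
\]
By \eqref{e:rexp}, it follows that
\begin{equation}\label{e:wn}
w_n=w(h)+O(h^2),\qquad n\,r_n(\nu_{w_n})=c(w(h),h)+O(h^q).
\end{equation}

\subsection{Completion of the proofs}
By Lemma~\ref{l:red} and Proposition~\ref{p:sym}, $r_{\epsilon,k,n}=r_n(\mu^*)$ with $\mu^*=\nu_{w_n}$. Outside the exceptional case $w_n=0$, and Theorem~\ref{t:exp} is \eqref{e:rexp} at $w=0$. In the exceptional case it follows from \eqref{e:wn}, because $c(w(h),h)$ is smooth in $h$ and equals $M+hc_1(0)+O(h^2)$.

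For Theorem~\ref{t:exact}, it remains to prove uniqueness among all $\epsilon$-private mechanisms. Let $\bQ$ be optimal. By Lemma~\ref{l:red} and Proposition~\ref{p:sym}, it is $\bQ_{\mu^*}$ followed by some post-processing $\Gamma$. Let $\pi$ be least favorable for $\mu^*$. The Bayes risk of $\pi$ under $\bQ$ is at most $r_n(\bQ)=B(\pi,\mu^*)$. Hence the posterior mean $\eta_n(s^1,\dots,s^n)$ is almost surely a function of the post-processed data.

Suppose that $\Gamma(\cdot|s)$ and $\Gamma(\cdot|s')$ are not mutually singular for two points $s\ne s'$ of the support of $\mu^*$. Fix $s^1,\dots,s^{n-1}$ in this support. The laws of the post-processed data given $(s^1,\dots,s^{n-1},s)$ and given $(s^1,\dots,s^{n-1},s')$ are then not mutually singular. So $\eta_n$ takes the same value on these two sequences, and \eqref{e:upd} gives
\[
C_{n-1}\big(z(s)-z(s')\big)=0 .
\]
But $z(s)\ne z(s')$, since $s=z/(1-\ip{\eta_{n-1}}z)$. Also $C_{n-1}$ is nonsingular, because the posterior has the same support as $\pi$, whose covariance is nonsingular by Lemma~\ref{l:lf}. This contradiction shows that the measures $\Gamma(\cdot|s)$ are mutually singular. So $s$ can be recovered from the output of $\bQ$, and $\bQ$ is equivalent to $\bQ_{\mu^*}$. \qed

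\section{Outlook: Open questions}\label{s:open}
\subsection{Small samples and growing alphabets}
The proof gives no useful value of $N(k,\epsilon)$. We saw that this threshold is unbounded near ties. It would be interesting to know its size away from them, and to know whether an optimal mechanism can be chosen permutation-invariant for every $n$.

\subsection{Other protocols and other losses}
As in \cite{YB17}, all users apply the same mechanism, and Proposition~\ref{p:conv} depends on this. We have not determined the optimal protocol when users may apply different mechanisms or interact. The $\ell_1$ loss, whose leading term is known from \cite{YB19}, would also need a new argument, because the identities \eqref{e:d1} and \eqref{e:d2} are specific to the mean square loss.

\appendices
\section{Laplace's method with parameters}
We use the following standard form of Laplace's method; see \cite[Ch.~IX]{Wong}.
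\begin{lemma}\label{l:lap}
Let $\varphi(t,\zeta)$ be smooth, with $t$ in a closed ball and $\zeta$ in a compact set. Suppose that $\varphi$ is uniformly strongly concave in $t$ and that its maximizer $t^*(\zeta)$ stays a fixed distance from the boundary. Then, for every $r$ and uniformly in $\zeta$, the probability density proportional to $e^{n\varphi(t,\zeta)}$ on the ball has mean
\[
t^*+\sum_{1\le i<r}n^{-i}\Psi_i+O(n^{-r})
\]
and covariance $(-n\nabla^2\varphi(t^*,\zeta))^{-1}+O(n^{-2})$. Each $\Psi_i$ is a universal polynomial in the $t$-derivatives of $\varphi$ at $t^*$ and the entries of the inverse Hessian there.
\end{lemma}

\section{Moments of the layers}\label{a:mom}
For $s\in\cS_j$ with $j\ge1$, the unit vector $y=s/|s|$ satisfies
\begin{equation}\label{e:p34}
\sum_iy_i^3=\frac{g_j}{\sqrt k},\quad\text{where } g_j=\frac{k-2j}{\sqrt{j(k-j)}},\qquad\qquad\sum_iy_i^4=\frac k{j(k-j)}-\frac3k .
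\end{equation}

\emph{Third moments.} For $k=2$ we have $T=0$, so $a(0)=1$. Let $k\ge3$. Every permutation-invariant cubic form on $H$ is a multiple of $\sum_it_i^3$. The corresponding tensor is $G=\sum_i(e_i-\bp_U)^{\otimes3}$, and $|G|^2=(k-1)(k-2)/k$. For an optimal layer, \eqref{e:p34} gives
\[
D_3(\sigma_j)=\frac{(m\lambda)^{3/2}g_j}{\sqrt k\,|G|^2}\,G .
\]
By \eqref{e:F},
\[
a(w)=m\Big(1-\frac{\big(g_d+w(g_{d-1}-g_d)\big)^2}{k-2}\Big),
\]
where the term in $w$ is absent if there is no tie. In particular $a(0)=a$. For a tie with $d<k/2$ we have $g_{d-1}>g_d>0$, so $\ip{T_0}{T_\delta}>0$. For $d=k/2$ we have $g_d=0$ and $g_{d-1}^2=16/(k^2-4)$.

\emph{Fourth moments in the exceptional case.} Under $\sigma_{k/2}$ we have $s=\sqrt{m\lambda/k}\,\zeta$, where $\zeta$ is uniform on the $\pm1$ vectors with zero sum. That constraint gives
\[
\rho_2:=\E\zeta_1\zeta_2=-\frac1{k-1},\qquad\rho_4:=\E\zeta_1\zeta_2\zeta_3\zeta_4=\frac3{(k-1)(k-3)} .
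\]
Let $y\in H$ be a unit vector, and put $p_4=\sum_iy_i^4$. Grouping the terms of $\ip\zeta y^4$ by the pattern of equal indices,
\[
\E\ip\zeta y^4=p_4-4\rho_2p_4+3(1-p_4)+6\rho_2(2p_4-1)+\rho_4(3-6p_4)=\text{const}-\frac{2k^2\,p_4}{(k-1)(k-3)} .
\]
By \eqref{e:p34}, the value of $p_4$ on layer $k/2-1$ exceeds its value on layer $k/2$ by $16/(k(k^2-4))$. Hence
\begin{equation}\label{e:KK}
\ip{K_0}{K_\delta}=\sum_{s,s'}\sigma_{k/2}(s)\,\delta(s')\ip s{s'}^4=-\frac{32\,m^3\lambda^4}{k(k-3)(k^2-4)} .
\end{equation}

\begin{thebibliography}{99}
\bibitem{YB17} M. Ye and A. Barg, ``Asymptotically optimal private estimation under mean square loss,'' arXiv:1708.00059, 2017.
\bibitem{DJW} J. C. Duchi, M. I. Jordan, and M. J. Wainwright, ``Minimax optimal procedures for locally private estimation,'' \emph{J. Amer. Statist. Assoc.}, vol.~113, 2018.
\bibitem{Wang16} S. Wang et al., ``Mutual information optimally local private discrete distribution estimation,'' arXiv:1607.08025, 2016.
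\bibitem{YB18} M. Ye and A. Barg, ``Optimal schemes for discrete distribution estimation under locally differential privacy,'' \emph{IEEE Trans. Inf. Theory}, vol.~64, 2018.
\bibitem{YB19} M. Ye and A. Barg, ``Optimal locally private estimation under $\ell_p$ loss for $1\le p\le2$,'' \emph{Electron. J. Statist.}, vol.~13, 2019.
\bibitem{PNL} H.-Y. Park, S.-H. Nam, and S.-H. Lee, ``Exactly optimal and communication-efficient private estimation via block designs,'' \emph{IEEE J. Sel. Areas Inf. Theory}, vol.~5, pp.~123--134, 2024.
\bibitem{Gentle} A. Gentle, ``Necessity of block designs for optimal locally private distribution estimation,'' arXiv:2508.05110, 2025.
\bibitem{CN} J. Chai and T. K. Nayak, ``Minimax randomized response methods for protecting respondent's privacy,'' \emph{Comm. Statist. Theory Methods}, vol.~52, pp.~3429--3451, 2023.
\bibitem{Pan} M. Pan, ``Strict optimality of frequency and distribution estimation under local differential privacy,'' arXiv:2603.11523, 2026.
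\bibitem{NPL} S.-H. Nam, H.-Y. Park, and S.-H. Lee, ``Optimal privacy-utility trade-offs in LDP: Functional and geometric perspectives,'' arXiv:2605.02319, 2026.
\bibitem{Try} S. Trybu{\l}a, ``Some problems of simultaneous minimax estimation,'' \emph{Ann. Math. Statist.}, vol.~29, 1958.
\bibitem{KOV} P. Kairouz, S. Oh, and P. Viswanath, ``Extremal mechanisms for local differential privacy,'' \emph{J. Mach. Learn. Res.}, vol.~17, 2016.
\bibitem{BCO} L. P. Barnes, W.-N. Chen, and A. \"Ozg\"ur, ``Fisher information under local differential privacy,'' \emph{IEEE J. Sel. Areas Inf. Theory}, vol.~1, 2020.
\bibitem{Levit} B. Ya. Levit, ``On the second order asymptotically minimax estimates,'' \emph{Teor. Veroyatnost. i Primenen.}, vol.~25, pp.~561--576, 1980.
\bibitem{Bickel} P. J. Bickel, ``Minimax estimation of the mean of a normal distribution when the parameter space is restricted,'' \emph{Ann. Statist.}, vol.~9, 1981.
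\bibitem{SDT} T. Sudijono, E. Dobriban, and E. Tchetgen Tchetgen, ``Sharp minimax theory for randomized experiments,'' arXiv:2608.13822, 2026.
\bibitem{Burn} M. V. Burnashev, ``Investigation of second order properties of statistical estimators in a scheme of independent observations,'' \emph{Math. USSR-Izv.}, vol.~18, pp.~439--467, 1982.
\bibitem{GL} R. D. Gill and B. Y. Levit, ``Applications of the van Trees inequality: a Bayesian Cram\'er--Rao bound,'' \emph{Bernoulli}, vol.~1, 1995.
\bibitem{Wong} R. Wong, \emph{Asymptotic Approximations of Integrals}. SIAM, 2001.
\end{thebibliography}
\end{document}
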